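\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Auto-Regressive Approximations to Non-stationary Time Series:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Zhou showed that a non-stationary time series is close in mean square to a time-varying auto-regressive (AR) process of large order $b$, provided that its covariance matrix is uniformly positive definite and decays off the diagonal at a polynomial rate. We give a short and self-contained proof. The main step is a single estimate: conjugating the Yule-Walker matrix by the weights $(R+j)^s$ changes it by a matrix of small Frobenius norm. No banded approximation and no theorem on the decay of inverse matrices is needed. The proof covers every decay exponent $\tau>1$ and arbitrary bounded means, and it lowers the error from $(\log b)^{\tau-1}b^{3/2-\tau}$ to $b^{1-\tau+\eta}$ for any $\eta>0$. The approximation theorem for locally stationary time series follows as a consequence.
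\end{abstract}

\section{Introduction}

Since the work of Kolmogorov \cite{Kol} and Wiener \cite{Wie}, linear prediction of a stationary time series has been understood through its auto-regressive (AR) representation. Baxter \cite{Bax} measured what is lost when only finitely many lags are kept. That theory rests on the spectral density, which a general non-stationary series does not have. Ding and Zhou \cite[Theorem 2.5]{DZ} showed that an AR approximation survives nevertheless. If the covariance matrix of $x_1,\dots,x_n$ is bounded below and its entries decay like $|k-l|^{-\tau}$ with $\tau>1$, then the series is within $O((\log b)^{\tau-1}b^{3/2-\tau})$ in mean square of a time-varying AR($b$) process driven by its own innovations. Their stability test and their forecasting method are built on this result.

The purpose of this paper is to prove that theorem by a much shorter argument; see Theorem \ref{thm_main}. The difficulty is to show that the prediction coefficients decay with the lag, uniformly in time. In \cite{DZ}, the covariance matrix is replaced by a banded matrix whose bandwidth depends on the lag under study. The banded matrix is inverted with the theorem of Demko, Moss and Smith \cite{DMS}, which comes from polynomial approximation theory, and the resulting errors and convolution sums are then estimated. The multivariate and functional extensions in \cite{KS,CZ} also go through banded matrices and reach the same decay rate. Recently Ding, Qian and Wang \cite{DQW} treated vector series with geometrically decaying dependence, leaving polynomial decay in their setting for future work.

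A second route is through Jaffard's theorem \cite{Jaf}, by which the inverse of a matrix inherits its polynomial decay. Quantitative versions are given in \cite{GK,FSS}, and the corresponding result for Cholesky factors in \cite{KSW}. This route gives the best exponent, but it places the difficulty in the theorem that is quoted. The short proofs of that theorem known to us involve an iteration. They either estimate high powers of the matrix through an interpolation inequality between matrix norms \cite{Sun,GK}, or cut the index set into blocks and iterate a commutator bound \cite{Sjo,FSS}.

We work directly with the Yule-Walker equation $\Gamma\bm\phi=\bm\gamma$ and multiply it by the diagonal matrix $W$ with entries $(R+j)^s$. For $1/2<s<\tau-1/2$, the sum of the squared entries of $W\Gamma W^{-1}-\Gamma$ is bounded by a product of two convergent series, one of which tends to zero as $R\to\infty$. Hence $|W\bm\phi|\le C|W\bm\gamma|$, and this is all the decay that we need. The moving average coefficients satisfy the same bound by an orthogonal projection argument, with no further matrix estimate. The first bound controls the error made at one step of the AR recursion, and the second prevents these errors from accumulating.

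Conjugation by a weight is the method of Combes and Thomas \cite{CT}, who used exponential weights. Polynomial estimates of this type are also known; see, for instance, \cite[Section 8]{KPST}. For stationary series, it is familiar that an AR polynomial of large order inherits the stability of the infinite-order one \cite{KPP}. What we add is the use of the Frobenius norm, which gains half a power over the usual row-sum bound and so covers the whole range of the theorem, and its combination with the projection bound.

Section \ref{sec_results} states the results, first for general and then for locally stationary series. The proofs are in Appendix \ref{app_proofs}. Appendix \ref{app_remarks} discusses two points about the hypotheses, and Appendix \ref{app_aux} records two elementary inequalities. No result from the literature is used in the proofs.

\medskip
\noindent{\bf Convention.} The series may be a triangular array, and we omit the index $n$. We write $|\bm u|$ for the Euclidean norm of a vector and $\|x\|_2=(\mathbb E x^2)^{1/2}$ for a random variable. The operator and Frobenius norms of a matrix are $\|A\|$ and $\|A\|_F=(\sum_{k,l}A_{kl}^2)^{1/2}$, so that $\|A\|\le\|A\|_F$. The letter $C$ denotes a constant that depends only on the parameters $\kappa,K,\tau,s$ introduced below, and never on $n$, $i$ or $b$. The symbol $O_{\ell^2}(a)$ stands for a random variable $x$ with $\|x\|_2\le Ca$.

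\section{AR approximation under polynomial covariance decay}\label{sec_results}

Let $x_1,\dots,x_n$ be real random variables with finite variances, and put $\mu_i=\mathbb E x_i$. We use the two assumptions of \cite{DZ}. The first is called uniform positive definiteness in covariance (UPDC) there.

\begin{assu}[UPDC]\label{assu_pd}
There is a constant $\kappa>0$ such that
\begin{equation}\label{eq_pd}
\Var\Big(\sum_{k=1}^n u_kx_k\Big)\ge\kappa|\bm u|^2\qquad\text{for all }\bm u\in\mathbb R^n.
\end{equation}
\end{assu}

\begin{assu}\label{assu_decay}
There are constants $\tau>1$ and $K>0$ such that, for all $k$ and $l$,
\begin{equation}\label{eq_decay}
|\mu_k|\le K,\qquad |\Cov(x_k,x_l)|\le K(1+|k-l|)^{-\tau}.
\end{equation}
\end{assu}

In \cite{DZ} the covariance bound is written as $C|k-l|^{-\tau}$, and the proofs there take the variances to be bounded as well. We have made this explicit in \eqref{eq_decay}. Section \ref{sec_var} shows that the results of Section \ref{sec_general} do not depend on it.

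From now on we fix a number $s$ with
\begin{equation}\label{eq_s}
\tfrac12<s<\tau-\tfrac12,\qquad\text{and put}\qquad S=\sum_{r\in\mathbb Z}(1+|r|)^{2s-2\tau}<\infty.
\end{equation}

\subsection{General non-stationary time series}\label{sec_general}

Regressing $x_i$ on a constant and all of its predecessors gives
\begin{equation}\label{eq_ar}
x_i=\phi_{i0}+\sum_{j=1}^{i-1}\phi_{ij}x_{i-j}+\epsilon_i,\qquad 1\le i\le n.
\end{equation}
The innovations $\epsilon_i$ are centered and uncorrelated. Let $L$ be the lower triangular $n\times n$ matrix with unit diagonal and $L_{i,i-j}=-\phi_{ij}$ for $j\ge1$. It maps the vector $(x_i-\mu_i)$ to the vector $(\epsilon_i)$. Writing $\psi_{ij}=(L^{-1})_{i,i-j}$, we obtain the moving average form
\begin{equation}\label{eq_ma}
x_i-\mu_i=\sum_{j=0}^{i-1}\psi_{ij}\epsilon_{i-j},\qquad \psi_{i0}=1.
\end{equation}
For $1\le b<i$, let $\phi^b_{i0},\dots,\phi^b_{ib}$ be the coefficients in the regression of $x_i$ on $1,x_{i-1},\dots,x_{i-b}$. Coefficients outside their natural range are zero. Let $\bm\phi_i$ and $\bm\phi_i^b$ be the vectors $(\phi_{ij})$ and $(\phi^b_{ij})$ indexed by $1\le j\le i-1$. Our first result describes these coefficients.

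\begin{thm}\label{thm_coef}
Under Assumptions \ref{assu_pd} and \ref{assu_decay}, for every $1\le i\le n$,
\begin{equation}\label{eq_weighted}
\sum_{j\ge1}j^{2s}\phi_{ij}^2\le C,\qquad \sum_{j\ge1}j^{2s}\psi_{ij}^2\le C.
\end{equation}
In particular, $|\phi_{ij}|\le Cj^{-s}$ for $j\geq 1$. Moreover, for $1\le b<i$,
\begin{equation}\label{eq_baxter}
|\bm\phi_i-\bm\phi_i^b|\le Cb^{-s},\qquad \sum_{j\ge0}|\phi_{ij}-\phi_{ij}^b|\le Cb^{1/2-s}.
\end{equation}
\end{thm}

The approximating AR($b$) process keeps the first $b$ lags in \eqref{eq_ar} and is driven by the same innovations:
\begin{equation}\label{eq_star}
x_i^*=x_i\quad(i\le b),\qquad x_i^*=\phi_{i0}+\sum_{j=1}^b\phi_{ij}x^*_{i-j}+\epsilon_i\quad(i>b).
\end{equation}
We can now state the main theorem.

\begin{thm}\label{thm_main}
Under Assumptions \ref{assu_pd} and \ref{assu_decay}, for all $b\ge1$ and $1\le i\le n$,
\begin{equation}\label{eq_main1}
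x_i=\phi_{i0}+\sum_{j=1}^{\min\{b,i-1\}}\phi_{ij}x_{i-j}+\epsilon_i+O_{\ell^2}(b^{1/2-s}).
\end{equation}
Furthermore, there is a constant $b_0=b_0(\kappa,K,\tau,s)$ such that, for all $b\ge b_0$ and $1\le i\le n$,
\begin{equation}\label{eq_main2}
x_i-x_i^*=O_{\ell^2}(b^{1/2-s}).
\end{equation}
\end{thm}

\begin{rem}\label{rem_compare}
For every $\tau>1$, the value $s=\max\{\tau-1,\tau/2\}$ satisfies \eqref{eq_s}. With this choice and $b\ge2$,
\[
j^{-s}\le\Big(\frac{\log j+1}{j}\Big)^{\tau-1},\qquad b^{-s}\le C(\log b)^{\tau-1}b^{-(\tau-1)},\qquad b^{1/2-s}\le C(\log b)^{\tau-1}b^{-(\tau-3/2)}.
\]
Thus Theorems \ref{thm_coef} and \ref{thm_main} contain Theorems 2.4 and 2.5 of \cite{DZ}, respectively. The order $b$ diverges in \cite{DZ}, so the condition $b\ge b_0$ is met there. It cannot be removed; see Section \ref{sec_small}.

Taking $s$ close to $\tau-1/2$ gives the error $b^{1-\tau+\eta}$ for any $\eta>0$. This tends to zero for every $\tau>1$ once $\eta$ is small, whereas the earlier bound requires $\tau>3/2$. One could remove $\eta$ by quoting the quantitative Jaffard theorem, but we do not pursue the endpoint.
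\end{rem}

\begin{rem}
The stronger bounds also settle two points in the proof of \cite[Theorem 2.5]{DZ}. First, the terms discarded in \eqref{eq_main1} have mean $\sum_{j>b}\phi_{ij}\mu_{i-j}$. For $\tau>2$, the coefficient bound of \cite{DZ} controls this mean only to the order $b^{2-\tau}$, up to logarithms. Second, \eqref{eq_main2} is derived there by induction on $i$, and the constant in such an induction may grow at each step. Lemma \ref{lem_stable} below gives a constant that is uniform in $i$ and $n$.
\end{rem}

\subsection{Locally stationary time series}\label{sec_local}

When the moments of the series vary smoothly in time, the AR coefficients can be taken to be smooth functions. We use the following form of Definition 2.8 and Assumption 2.10 of \cite{DZ}.

\begin{assu}\label{assu_local}
There are functions $\mu(\cdot)$ and $\gamma(\cdot,j)$, $j\ge0$, in $C^d([0,1])$, independent of $n$ and Lipschitz with constant $K$, such that for all large $n$
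\[
\mu_k=\mu(k/n),\qquad |\Cov(x_k,x_l)-\gamma(k/n,|k-l|)|\le K(1+|k-l|)/n.
\]
\end{assu}

Let $\Gamma(t)=(\gamma(t,|k-l|))_{1\le k,l\le b}$ and $\bm\gamma(t)=(\gamma(t,j))_{1\le j\le b}$, and define
\[
\bm\phi(t)=(\phi_j(t))_{1\le j\le b}=\Gamma(t)^{-1}\bm\gamma(t),\qquad \phi_0(t)=\mu(t)\Big(1-\sum_{j=1}^b\phi_j(t)\Big).
\]
We pad $\bm\phi(t)$ with zeros when necessary. Let $x_i^{**}$ be defined as in \eqref{eq_star}, with $\phi_j(i/n)$ in place of $\phi_{ij}$ for $0\le j\le b$.

\begin{thm}\label{thm_local}
Suppose that Assumptions \ref{assu_pd}, \ref{assu_decay} and \ref{assu_local} hold for all large $n$, and put $\rho=b^{1/2-s}+b^2/n$. Then $\Gamma(t)$ is invertible and $\phi_j\in C^d([0,1])$ for $0\le j\le b$. For $b<i\le n$,
\begin{gather}
|\bm\phi_i-\bm\phi(i/n)|\le C(b^{-s}+b^{3/2}/n),\qquad \sum_{j\ge0}|\phi_{ij}-\phi_j(i/n)|\le C\rho,\label{eq_loc1}\\
x_i=\phi_0(i/n)+\sum_{j=1}^b\phi_j(i/n)x_{i-j}+\epsilon_i+O_{\ell^2}(\rho).\label{eq_loc2}
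\end{gather}
Finally, there is a constant $\rho_0>0$ such that $x_i-x_i^{**}=O_{\ell^2}(\rho)$ for all $i$ whenever $\rho\le\rho_0$.
\end{thm}

With $s$ as in Remark \ref{rem_compare}, these bounds are smaller than those of \cite[Theorem 2.11]{DZ}, where the role of $\rho$ is played by $(\log b)^{\tau}b^{2-\tau}+b^{5/2}/n$. The condition $\rho\le\rho_0$ holds for large $n$ as soon as $b\to\infty$ and $b^2/n\to0$.

\appendix

\section{Technical proofs}\label{app_proofs}

\subsection{Proofs of the results of Section \ref{sec_general}}

We begin with Theorem \ref{thm_coef}. Step 1 treats the AR coefficients by conjugating the Yule-Walker equation, and Step 2 treats the moving average coefficients by projection. Step 3 proves \eqref{eq_baxter} and is not needed for Theorem \ref{thm_main}.

\begin{proof}[\bf Proof of Theorem \ref{thm_coef}]
Fix $i\ge2$, as there is nothing to prove for $i=1$. For $1\le j,k,l\le i-1$, put
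\[
\Gamma_{kl}=\Cov(x_{i-k},x_{i-l}),\qquad \gamma_j=\Cov(x_i,x_{i-j}).
\]
The Yule-Walker equation is $\Gamma\bm\phi_i=\bm\gamma$. By \eqref{eq_pd}, $|\Gamma\bm u|\ge\kappa|\bm u|$ for every $\bm u$. By \eqref{eq_decay}, $\sum_j(1+j)^{2s}\gamma_j^2\le K^2S$.

\medskip
\noindent\emph{Step 1: the AR coefficients.} For $R\ge1$, let $W$ be the diagonal matrix with $W_{jj}=(R+j)^s$, and let $E=W\Gamma W^{-1}-\Gamma$. Put $\theta=\min\{s,1\}$. By \eqref{eq_decay} and Lemma \ref{lem_aux}(1),
\[
|E_{kl}|=|\Gamma_{kl}|\,\Big|\Big(\frac{R+k}{R+l}\Big)^s-1\Big|\le(1+s)K\,(1+|k-l|)^{s-\tau}(R+l)^{-\theta}.
\]
Squaring, and summing first over $k$ and then over $l$, we get
\begin{equation}\label{eq_frob}
\|E\|_F^2\le(1+s)^2K^2S\sum_{l=1}^\infty(R+l)^{-2\theta}.
\end{equation}
Since $2\theta>1$, the right side tends to zero as $R\to\infty$. Fix $R=R(\kappa,K,\tau,s)$ so that it is at most $\kappa^2/4$. Then $\|E\|\le\kappa/2$. The Yule-Walker equation reads $(\Gamma+E)W\bm\phi_i=W\bm\gamma$, and therefore
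\[
\frac\kappa2\,|W\bm\phi_i|\le|W\bm\gamma|\le R^sK\sqrt S,
\]
where we used $R+j\le R(1+j)$. As $W_{jj}\ge j^s$, this proves the first bound in \eqref{eq_weighted}.

\medskip
\noindent\emph{Step 2: the moving average coefficients.} For $1\le m\le i-1$, let $z=\sum_{j\ge m}\psi_{ij}\epsilon_{i-j}$. By \eqref{eq_ar}, we can also write $z=\sum_{j\ge m}u_j(x_{i-j}-\mu_{i-j})$ for some vector $\bm u$. The innovations are uncorrelated, so \eqref{eq_ma} gives
\[
\Var(z)=\Cov(z,x_i)=\sum_{j\ge m}u_j\gamma_j\le|\bm u|\Big(\sum_{j\ge m}\gamma_j^2\Big)^{1/2}.
\]
Since $\kappa|\bm u|^2\le\Var(z)$ by \eqref{eq_pd}, it follows that $\Var(z)\le\kappa^{-1}\sum_{j\ge m}\gamma_j^2$. On the other hand, $x_k$ enters $\epsilon_k$ with coefficient one, so $\Var(\epsilon_k)\ge\kappa$ by \eqref{eq_pd}. Hence $\Var(z)\ge\kappa\sum_{j\ge m}\psi_{ij}^2$, and
\[
\sum_{j\ge m}\psi_{ij}^2\le\kappa^{-2}\sum_{j\ge m}\gamma_j^2.
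\]
Multiplying by $m^{2s}-(m-1)^{2s}$ and summing over $m$ yields
\[
\sum_{j\ge1}j^{2s}\psi_{ij}^2\le\kappa^{-2}\sum_{j\ge1}j^{2s}\gamma_j^2\le\kappa^{-2}K^2S,
\]
which is the second bound in \eqref{eq_weighted}. By Lemma \ref{lem_aux}(2), the two bounds imply that, for all $m\geq 1$,
\begin{equation}\label{eq_l1}
\sum_{j\ge m}|\phi_{ij}|\le Cm^{1/2-s},\qquad \sum_{j\ge0}|\psi_{ij}|\le\Lambda,
\end{equation}
where $\Lambda$ depends only on $\kappa,K,\tau,s$.

\medskip
\noindent\emph{Step 3: predictors of order $b$.} The predictor of order $b$ is the orthogonal projection of the full predictor onto the span of $1,x_{i-1},\dots,x_{i-b}$. It is therefore at least as close to the full predictor as any other element of that span. Together with \eqref{eq_pd}, this gives
\begin{equation}\label{eq_proj}
\kappa|\bm\phi_i-\bm\phi_i^b|^2\le\Var\Big(\sum_{j>b}\phi_{ij}x_{i-j}\Big)\le\|\Gamma\|\sum_{j>b}\phi_{ij}^2\le Cb^{-2s}.
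\end{equation}
Here we used \eqref{eq_weighted} and the fact that the norm of the symmetric matrix $\Gamma$ is at most its largest absolute row sum, which is bounded because $\tau>1$. By the Cauchy-Schwarz inequality and \eqref{eq_l1},
\[
\sum_{j\ge1}|\phi_{ij}-\phi_{ij}^b|\le\sqrt b\,|\bm\phi_i-\bm\phi_i^b|+\sum_{j>b}|\phi_{ij}|\le Cb^{1/2-s}.
\]
The term $j=0$ obeys the same bound, since $\phi_{i0}-\phi_{i0}^b=\sum_{j\ge1}(\phi_{ij}^b-\phi_{ij})\mu_{i-j}$ and the means are bounded. This proves \eqref{eq_baxter}.
\end{proof}

We turn to Theorem \ref{thm_main}. Its first part follows from the first bound in \eqref{eq_l1}. For the second part, we use the bound on $\psi_{ij}$ to show that every recursion close to \eqref{eq_ar} is stable.

\begin{lem}\label{lem_stable}
Let $d_i$ and $e_i$ be square integrable random variables satisfying
\[
d_i=\sum_{j=1}^{i-1}c_{ij}d_{i-j}+e_i,\qquad 1\le i\le n,
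\]
where the $c_{ij}$ are real numbers with $\sum_{j=1}^{i-1}|c_{ij}-\phi_{ij}|\le1/(2\Lambda)$ for all $i$. Then $\max_i\|d_i\|_2\le2\Lambda\max_i\|e_i\|_2$.
\end{lem}

\begin{proof}
Put $D=\max_{i\le n}\|d_i\|_2$, which is finite. We have
\[
(L\bm d)_i=e_i+\sum_{j=1}^{i-1}(c_{ij}-\phi_{ij})d_{i-j},\qquad\text{so}\qquad \|(L\bm d)_i\|_2\le\max_k\|e_k\|_2+\frac{D}{2\Lambda}.
\]
By \eqref{eq_l1}, the absolute row sums of $L^{-1}$ are at most $\Lambda$. Applying Minkowski's inequality to $\bm d=L^{-1}(L\bm d)$ gives $D\le\Lambda\max_k\|e_k\|_2+D/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_main}]
The remainder in \eqref{eq_main1} is $e_i=\sum_{j>b}\phi_{ij}x_{i-j}$. Since $\|x_k\|_2\le C$ by \eqref{eq_decay}, Minkowski's inequality and \eqref{eq_l1} give $\|e_i\|_2\le Cb^{1/2-s}$. This proves \eqref{eq_main1}.

Let $d_i=x_i-x_i^*$, and let $c_{ij}=\phi_{ij}$ for $j\le b$ and $c_{ij}=0$ for $j>b$. Subtracting \eqref{eq_star} from \eqref{eq_ar} shows that $d_i=\sum_{j\geq 1}c_{ij}d_{i-j}+e_i$ for $i>b$. The same identity holds for $i\le b$, where all of its terms vanish. Moreover,
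\[
\sum_{j\ge1}|c_{ij}-\phi_{ij}|=\sum_{j>b}|\phi_{ij}|\le Cb^{1/2-s}.
\]
As $s>1/2$, this is at most $1/(2\Lambda)$ for all $b$ beyond some $b_0$. Lemma \ref{lem_stable} now gives \eqref{eq_main2}.
\end{proof}

\subsection{Proof of the result of Section \ref{sec_local}}

It remains to compare two Yule-Walker systems of size $b$. The rest follows from Theorem \ref{thm_coef} and Lemma \ref{lem_stable}.

\begin{proof}[\bf Proof of Theorem \ref{thm_local}]
For $i>b$, let $\Gamma_i^b$ and $\bm\gamma_i^b$ be the matrix and the vector in the Yule-Walker equation of order $b$ at time $i$. By Assumption \ref{assu_local}, every entry of $\Gamma_i^b-\Gamma(i/n)$ and of $\bm\gamma_i^b-\bm\gamma(i/n)$ is at most $Cb/n$ in absolute value. Fix $b$ and $t$, and let $n\to\infty$ with $i/n\to t$. Then $\Gamma_i^b\to\Gamma(t)$, so the eigenvalues of $\Gamma(t)$ are at least $\kappa$. Cramer's rule shows that $\phi_j\in C^d([0,1])$ for $0\le j\le b$.

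Now fix $n$ and $i>b$, put $t=i/n$, and regard $\bm\phi_i^b$ as a vector in $\mathbb R^b$. Then
\[
\Gamma(t)\big(\bm\phi_i^b-\bm\phi(t)\big)=\big(\Gamma(t)-\Gamma_i^b\big)\bm\phi_i^b+\big(\bm\gamma_i^b-\bm\gamma(t)\big).
\]
By \eqref{eq_baxter} and \eqref{eq_l1}, $\sum_{j\ge1}|\phi_{ij}^b|\le C$. Each coordinate of the right side is therefore at most $Cb/n$ in absolute value. It follows that
\[
|\bm\phi_i^b-\bm\phi(t)|\le Cb^{3/2}/n,\qquad \sum_{j=1}^b|\phi_{ij}^b-\phi_j(t)|\le Cb^2/n.
\]
The difference of the intercepts is
\[
\phi_{i0}^b-\phi_0(t)=\mu(t)\sum_{j=1}^b\big(\phi_j(t)-\phi_{ij}^b\big)+\sum_{j=1}^b\phi_{ij}^b\big(\mu(t)-\mu_{i-j}\big),
\]
which is also at most $Cb^2/n$ in absolute value. Combining these bounds with \eqref{eq_baxter} proves \eqref{eq_loc1}.

By \eqref{eq_ar}, the remainder in \eqref{eq_loc2} is
\[
e_i=\phi_{i0}-\phi_0(t)+\sum_{j\ge1}\big(\phi_{ij}-\phi_j(t)\big)x_{i-j},
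\]
and \eqref{eq_loc1} gives $\|e_i\|_2\le C\rho$. Finally, apply Lemma \ref{lem_stable} to $d_i=x_i-x_i^{**}$, taking $c_{ij}=\phi_j(i/n)$ for $i>b$, and $c_{ij}=\phi_{ij}$ and $e_i=0$ for $i\le b$. By \eqref{eq_loc1}, its hypothesis holds once $C\rho\le1/(2\Lambda)$.
\end{proof}

\section{Additional remarks}\label{app_remarks}

\subsection{The order must be large}\label{sec_small}

For each fixed $b\ge1$, there is a series satisfying Assumptions \ref{assu_pd} and \ref{assu_decay} for which $x_i-x_i^*$ is unbounded in $L^2$. Choose $\alpha\in(0,1)$ with $(b+1)\alpha^b>1$. Let $x_i$ be the stationary solution of
\[
(1-\alpha B)^{b+1}x_i=\eta_i,
\]
where $B$ is the backshift operator and the $\eta_i$ are i.i.d.\ standard normal. Its spectral density is bounded away from zero and its autocovariances decay geometrically, so both assumptions hold.

For $i\ge b+2$ we have $\epsilon_i=\eta_i$, and \eqref{eq_star} becomes $p(B)x_i^*=\eta_i$, where $p(z)$ is $(1-\alpha z)^{b+1}$ with its term of degree $b+1$ removed. Now $p(0)=1$, and the leading coefficient of $p$ has modulus $(b+1)\alpha^b>1$. Hence $p$ has a root in the open unit disc, and the Taylor coefficients $h_j$ of $1/p$ are not square summable. The variable $x_n^*$ is the sum of $\sum_{j=0}^{n-b-2}h_j\eta_{n-j}$ and a linear function of $x_1,\dots,x_{b+1}$, and these two parts are independent. Thus $\Var(x_n^*)\to\infty$, while $\Var(x_n)$ is constant.

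\subsection{The variances need not be bounded}\label{sec_var}

Theorems \ref{thm_coef} and \ref{thm_main} remain true if the covariance bound in \eqref{eq_decay} is assumed only for $k\ne l$. Steps 1 and 2 are unchanged, because $E$ has zero diagonal and $\bm\gamma$ contains no variance. Lemma \ref{lem_stable} is unchanged as well. An upper bound on the variances was used only in \eqref{eq_proj} and in the estimate of $e_i=\sum_{j>b}\phi_{ij}x_{i-j}$.

Write $\Gamma=V+N$, where $V$ is diagonal with entries $v_j=\Var(x_{i-j})\ge\kappa$, and $N$ has zero diagonal. The row sums give $\|N\|\le C$. Since $VW\bm\phi_i=W\bm\gamma-(E+N)W\bm\phi_i$, Step 1 shows that $\sum_jj^{2s}v_j^2\phi_{ij}^2\le C$. We have $\|x_{i-j}\|_2\le K+\sqrt{v_j}\le Cv_j$, so Lemma \ref{lem_aux}(2) gives $\|e_i\|_2\le Cb^{1/2-s}$. Likewise,
\[
\Var(e_i)\le\sum_{j>b}(v_j+\|N\|)\phi_{ij}^2\le C\sum_{j>b}v_j^2\phi_{ij}^2\le Cb^{-2s}.
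\]
These are the two estimates that were needed.

\section{An auxiliary lemma}\label{app_aux}

\begin{lem}\label{lem_aux}
Let $s>1/2$ and $\theta=\min\{s,1\}$.
\begin{enumerate}
\item[(1)] For real numbers $u,v\ge1$, we have $|(u/v)^s-1|\le(1+s)(1+|u-v|)^s\,v^{-\theta}$.
\item[(2)] For every real sequence $(a_j)$ and integer $m\ge1$,
\[
\sum_{j\ge m}|a_j|\le\Big(\frac{2s}{2s-1}\Big)^{1/2}m^{1/2-s}\Big(\sum_{j\ge1}j^{2s}a_j^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $r=|u-v|$. If $s\le1$, then $|u^s-v^s|\le r^s$. If $s>1$, the mean value theorem and the bound $\max\{u,v\}\le v(1+r)$ give $|u^s-v^s|\le s\,v^{s-1}(1+r)^s$. In both cases, divide by $v^s$.

(2) Apply the Cauchy-Schwarz inequality together with $\sum_{j\ge m}j^{-2s}\le m^{-2s}+m^{1-2s}/(2s-1)$.
\end{proof}

\end{document}
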